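\documentclass[10pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{observation}{Remark}[section]
\newtheorem{lemma}[observation]{Lemma}
\newtheorem{theorem}[observation]{Theorem}
\newtheorem{definition}[observation]{Definition}
\newtheorem{example}[observation]{Example}
\newtheorem{proposition}[observation]{Proposition}
\newenvironment{proof}{\par\noindent\textsc{Proof.} }{\hfill$\Box$\par\medskip}

\newcommand{\X}{\mathbb{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Tot}{\mathcal{T}[\mathbb{X}]}
\newcommand{\one}{\mathsf{1}}
\newcommand{\exc}{{\_ \oplus \mathsf{1}}}
\newcommand{\rs}[1]{\overline{#1}\,}
\newcommand{\cp}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\ov}{\mathbin{\triangleright}}

\title{Classical Distributive Restriction Categories:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

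\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
For sets and partial functions, the categorical product of $A$ and $B$ is $A \sqcup B \sqcup (A \times B)$. Cockett and Lemay proved that a distributive restriction category has products of this form exactly when it is classical, that is, has joins and relative complements. They also showed that this happens exactly when $\_ \oplus \one$ classifies its partial maps, and exactly when it is the Kleisli category of the exception monad on a distributive category.

We give a short, direct proof of all these equivalences. The main step is to observe that the product induces a binary operation $\ov$ on parallel maps with $k \ov 0 = 0 \ov k = k \ov k = k$. Distributivity combines these three equations into one identity, and the two upper bound conditions and the leastness of the join are all instances of it. The proof needs neither decisions, nor a calculus of complements, nor the general theory of classified restriction categories.
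\end{abstract}

\tableofcontents

\section{Introduction}

Take two maps $f: C \to A$ and $g: C \to B$ in $\mathsf{PAR}$, the category of sets and partial functions. At each point of $C$, either only $f$ is defined, or only $g$, or both, or neither. Recording the outcome shows that $A \sqcup B \sqcup (A \times B)$ is the categorical product of $A$ and $B$. This case distinction is a piece of classical reasoning, and Cockett and Lemay \cite{CLe} proved that products of this shape are equivalent to having such reasoning available. The purpose of this paper is to simplify their proof.

The setting is Cockett and Lack's theory of restriction categories \cite{CL1,CL2,CL3}. In a distributive restriction category (Def.~\ref{def:drc}) one can form $A \& B := A \oplus B \oplus (A \times B)$, and the category has \emph{classical products} when this object is always a product (Def.~\ref{def:cprod}). Following Cockett and Manes \cite{CM}, a restriction category is \emph{classical} when it has joins and relative complements (Def.~\ref{def:classical}). The main theorem of Cockett and Lemay \cite[Thm 6.8]{CLe} says that these two conditions are equivalent. They extend it \cite[Thm 7.16]{CLe} by two more: being \emph{classically classified} (Def.~\ref{def:classified}), and being restriction equivalent to the Kleisli category of an exception monad.

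The original proof of the main theorem treats the two directions separately. One direction builds the pairing as a threefold join, using a collection of identities for complements. The other invokes the extensivity theorem of \cite{CL3} and computes with decisions. The extension is proved afterwards, using the theory of classified restriction categories from \cite{CL2}. We instead prove one cycle of implications:
\[ \text{classical products} \Rightarrow \text{classical} \Rightarrow \text{classically classified} \Rightarrow \text{classical products}. \]
The first implication (Prop.~\ref{prop:A}) rests on a single identity, checked on the three summands of $B \times (B \& B)$. The second (Prop.~\ref{prop:B}) uses just one complement and just its definition. The third (Prop.~\ref{prop:C}) amounts to multiplying out $(A \oplus \one) \times (B \oplus \one)$. This proves the main theorem and the first extra condition together (Thm.~\ref{thm:main}), and the Kleisli description follows quickly (Thm.~\ref{thm:full}).

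Several ingredients come from earlier work. The formulas for the join, the relative complement, and the classifying total map are those of \cite{CLe}. The second and third implications also appear there \cite[Prop 7.13 \& 7.14]{CLe}, as part of the extension. The expansion of $(A \oplus \one) \times (B \oplus \one)$ is how Cockett and Seely \cite[Prop 3.4]{CS} obtain products in the Kleisli category. In $\mathsf{PAR}$, the operation $\ov$ is the well-known \emph{override} \cite{BJSV}. Lemay and Nester \cite{LN} recently axiomatized override in restriction categories, derived binary joins from the axioms, and showed that classical restriction categories satisfy them. Our key identity, Lemma~\ref{lem:key}.(iii), is a form of their axiom $[\triangleright.5]$, and our passage from it to joins is close to theirs. Our contribution is to derive that identity directly from classical products, before any joins are available, and to arrange the argument so that the machinery listed above is not needed.

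Beyond elementary consequences of the restriction axioms, the proof of Thm.~\ref{thm:main} quotes no results. Thm.~\ref{thm:full} uses in addition the standard structure of the Kleisli category, recalled in Ex.~\ref{ex:kleisli}.

\paragraph{Outline:} Sections \ref{sec:drc} and \ref{sec:classical} fix the definitions and basic facts. Section \ref{sec:joins} obtains joins and relative complements from classical products. Section \ref{sec:classified} closes the cycle and states the main theorem. Section \ref{sec:kleisli} adds the Kleisli description.

\paragraph{Conventions:} We keep the notation of \cite{CLe} and cite it by the numbering of its arXiv version. Composition is diagrammatic, so $fg$ means $f$ followed by $g$, and it binds more tightly than $\vee$ and $\ov$.

\section{Distributive Restriction Categories}\label{sec:drc}

This section recalls the background we need. A full account can be found in \cite{CL1,CL3}.

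\begin{definition} A \textbf{restriction category} \cite[Sec 2.1.1]{CL1} is a category $\X$ with an assignment of a map $\overline{f}: A \to A$ to each $f: A \to B$, subject to:
\begin{align*}
&\textbf{[R.1]}~~ \rs{f} f = f && \textbf{[R.2]}~~ \rs{f}\rs{g} = \rs{g}\rs{f} \\
&\textbf{[R.3]}~~ \overline{\rs{g} f} = \rs{g}\rs{f} && \textbf{[R.4]}~~ f \rs{g} = \rs{fg} f
\end{align*}
A map $f$ is \textbf{total} if $\overline{f} = 1$, and is a \textbf{restriction idempotent} if $\overline{f} = f$. For parallel maps, $f \leq g$ means $\rs{f} g = f$, and $f$ and $g$ are \textbf{compatible} if $\rs{f} g = \rs{g} f$. We say $\X$ has \textbf{restriction zeroes} if it has zero maps and $\overline{0} = 0$. In that case $f$ and $g$ are \textbf{disjoint} if $\rs{f} g = 0$, or equivalently $\rs{f}\overline{g} = 0$.
\end{definition}

We use the following elementary facts without comment (see \cite[Sec 2.1]{CL1}). The relation $\leq$ is a partial order, preserved by composition and by restriction. The restriction idempotents on $A$ are exactly the maps below $1_A$. They are idempotent and include every $\overline{f}$ with domain $A$. We have $\overline{fg} \leq \overline{f}$, with equality if $g$ is total, and monic maps are total. Two maps are compatible if they are disjoint or have a common upper bound.

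\begin{definition}\label{def:drc} A \textbf{distributive restriction category} \cite[Sec 5.3]{CL3} is a restriction category with:
\begin{enumerate}[{\em (i)}]
\item A \textbf{restriction terminal object} $\one$: each $A$ has exactly one total map $t_A: A \to \one$, and $f t_B = \rs{f} t_A$ for all $f: A \to B$;
\item \textbf{Restriction products} $A \times B$, with total projections $\pi_0$ and $\pi_1$: for $f: C \to A$ and $g: C \to B$ there is exactly one $\langle f,g \rangle: C \to A \times B$ with $\langle f,g \rangle \pi_0 = \rs{g} f$ and $\langle f,g \rangle \pi_1 = \rs{f} g$;
\item Finite coproducts $\oplus$, with total injections $\iota_j$, copairing $[-,\hdots,-]$, and initial object $\mathsf{0}$;
\end{enumerate}
such that $\mathsf{0} \to A \times \mathsf{0}$ and $[1_A \times \iota_0, 1_A \times \iota_1]: (A \times B) \oplus (A \times C) \to A \times (B \oplus C)$ are invertible, where $f \times g := \langle \pi_0 f, \pi_1 g \rangle$. When every map is total, this is a \textbf{distributive category}.
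\end{definition}

Pairings of total maps are total, since $\overline{\langle f,g \rangle} = \overline{\langle f,g \rangle \pi_0} = \rs{g}\overline{f}$. So are copairings, since $\iota_j \overline{x} = \rs{\iota_j x} \iota_j$, and so are isomorphisms. Hence the total maps of $\X$ form a distributive category $\Tot$. By iterating distributivity, the maps $1_A \times \iota_j$ into $A \times (B_0 \oplus \hdots \oplus B_n)$ are the injections of a coproduct in $\X$, and in particular are jointly epic. Also, $t_\one = 1_\one$, so every $y: A \to \one$ equals $\rs{y} t_A$.

When $\X$ has restriction zeroes, let $\iota^\circ_j: B_0 \oplus \hdots \oplus B_n \to B_j$ be the map with $\iota_j \iota^\circ_j = 1$ and $\iota_i \iota^\circ_j = 0$ for $i \neq j$. Precomposing with the injections shows that $\iota^\circ_j \iota_j = \overline{\iota^\circ_j}$.

\begin{lemma}\label{lem:test} In a distributive restriction category, for $k: A \to B$, $h: A \to C$, and $p: C \to D$,
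\[ \langle k,h \rangle \, \rs{\pi_1 p} \pi_0 = \rs{hp} k. \]
In particular, $(1_B \times \iota_j)\, \rs{\pi_1 p} \pi_0 = \rs{\pi_1 \iota_j p} \pi_0$, which is $\pi_0$ if $\iota_j p$ is total and $0$ if $\iota_j p$ is a restriction zero.
\end{lemma}
\begin{proof} By \textbf{[R.4]} and \textbf{[R.3]}, the left side is $\rs{\rs{k} h p} \langle k,h \rangle \pi_0 = \rs{k}\rs{hp}\rs{h} k$. This equals $\rs{hp} k$, because $\overline{hp} \leq \overline{h}$.
\end{proof}

\section{Classical Restriction Categories and Classical Products}\label{sec:classical}

In this section we state the three conditions to be compared.

\begin{definition}\label{def:classical} A \textbf{join restriction category} \cite{CM} is a restriction category in which each finite, possibly empty, family of pairwise compatible parallel maps has a least upper bound $\bigvee f_i$, and $x \bigvee f_i = \bigvee x f_i$ for all $x$. It is \textbf{classical} if each $f \leq g$ has a \textbf{relative complement}: a map $c$, disjoint from $f$, with $f \vee c = g$.
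\end{definition}

Disjointness makes sense here by the following standard fact \cite{CM,CCG}, whose proof we include for completeness.

\begin{lemma}\label{lem:binary} A restriction category is a join restriction category if and only if it has restriction zeroes, and compatible pairs have joins which are preserved by precomposition.
\end{lemma}
\begin{proof} In a join restriction category, let $0_{AB}: A \to B$ be the empty join, so $x0 = 0$. As $0_{AA} \leq 1_A$, it is a restriction idempotent. Then $\overline{0_{AB}} = \overline{0_{AA} 0_{AB}} \leq 0_{AA}$, so $\overline{0_{AB}} = 0_{AA}$. For $v: B \to C$, the inequality $0_{AC} \leq 0_{AB} v$ now reads $0_{AC} = 0_{AA} 0_{AB} v = 0_{AB} v$.

Conversely, a restriction zero is an empty join. If $f,g,k$ are pairwise compatible, then $\rs{k}(f \vee g) = \rs{f} k \vee \rs{g} k \leq k$. This says $\rs{k} (f \vee g) = \rs{f \vee g} k$, so $f \vee g$ is compatible with $k$, and finite joins follow by induction.
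\end{proof}

\begin{definition}\label{def:cprod} A distributive restriction category has \textbf{classical products} \cite[Def 3.7]{CLe} if it has restriction zeroes and, for all $A$ and $B$, the object $A \& B := A \oplus B \oplus (A \times B)$ is a categorical product with projections
\begin{align*}
p_0 := [1_A, 0, \pi_0]: A \& B \to A && p_1 := [0, 1_B, \pi_1]: A \& B \to B.
\end{align*}
The pairing for this product is written $\cp{f,g}$.
\end{definition}

\begin{definition}\label{def:classified} A distributive restriction category $\X$ is \textbf{classically classified} \cite[Def 7.7]{CLe} if it has restriction zeroes and each $f: A \to B$ equals $g \varepsilon_B$ for exactly one total $g: A \to B \oplus \one$, where $\varepsilon_B := \iota^\circ_0 = [1_B, 0]$.
\end{definition}

\section{From Classical Products to Joins and Complements}\label{sec:joins}

Throughout this section, $\X$ is a distributive restriction category with classical products. For any $f, g: A \to B$, compatible or not, define
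\[ f \ov g := \cp{f,g} [1_B, 1_B, \pi_0] : A \to B. \]

\begin{example} \normalfont In $\mathsf{PAR}$, the map $f \ov g$ agrees with $f$ on the domain of $f$ and with $g$ elsewhere. Part (iii) of the next lemma says that gluing two restrictions of $k$ gives $k$ restricted to the union of the two domains.
\end{example}

\begin{lemma}\label{lem:key} For all $f,g,k: A \to B$ and $x: A' \to A$:
\begin{enumerate}[{\em (i)}]
\item $x(f \ov g) = xf \ov xg$;
\item $k \ov 0 = 0 \ov k = k \ov k = k$;
\item $\rs{f} k \ov \rs{g} k = \rs{\cp{f,g}} k$.
\end{enumerate}
\end{lemma}
\begin{proof}
\begin{enumerate}[{\em (i)}]
\item This holds because $x \cp{f,g} = \cp{xf, xg}$.
\item Composing with $p_0$ and $p_1$ shows that $\cp{k,0} = k \iota_0$, $\cp{0,k} = k \iota_1$, and $\cp{k,k} = \langle k,k \rangle \iota_2$. Each of these, followed by $[1_B,1_B,\pi_0]$, is $k$.
\item Let $s_i := \rs{\pi_1 p_i} \pi_0: B \times (B \& B) \to B$ for $i = 0,1$. By (i) and Lemma \ref{lem:test}, precomposing $s_0 \ov s_1$ with $1_B \times \iota_j$ for $j = 0,1,2$ gives respectively
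\[ \pi_0 \ov 0, \qquad 0 \ov \pi_0, \qquad \pi_0 \ov \pi_0. \]
By (ii), each is $\pi_0 = (1_B \times \iota_j) \pi_0$. The maps $1_B \times \iota_j$ are jointly epic, so $s_0 \ov s_1 = \pi_0$. Now precompose this equation with $w := \langle k, \cp{f,g} \rangle$. We have $w s_0 = \rs{f} k$ and $w s_1 = \rs{g} k$ by Lemma \ref{lem:test}, while $w \pi_0 = \rs{\cp{f,g}} k$.
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:A} A distributive restriction category with classical products is classical.
\end{proposition}
\begin{proof} Let $f,g: A \to B$ be compatible, and put $h := \cp{f,g}$. Since $f = hp_0$ and $g = hp_1$, we have $\rs{h} f = f$ and $\rs{h} g = g$. We use Lemma \ref{lem:key}.(iii) three times, with $f$, with $g$, and with an arbitrary upper bound $k$ of the two:
\begin{align*}
\rs{f} (f \ov g) = f \ov \rs{f} g &= \rs{f} f \ov \rs{g} f = \rs{h} f = f \tag*{so $f \leq f \ov g$} \\
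\rs{g} (f \ov g) = \rs{g} f \ov g &= \rs{f} g \ov \rs{g} g = \rs{h} g = g \tag*{so $g \leq f \ov g$} \\
f \ov g &= \rs{f} k \ov \rs{g} k = \rs{h} k \tag*{so $f \ov g \leq k$}
\end{align*}
Thus $f \ov g$ is the join of $f$ and $g$. It is preserved by precomposition by Lemma \ref{lem:key}.(i), so $\X$ is a join restriction category by Lemma \ref{lem:binary}.

Now suppose $f \leq g$, and put $c := h \iota^\circ_1$. On the three summands of $B \& B$, the pair $(p_0, \iota^\circ_1)$ becomes $(1_B, 0)$, $(0, 1_B)$, and $(\pi_0, 0)$. By \textbf{[R.4]} and Lemma \ref{lem:key}.(i)--(ii), it follows that
\begin{align*}
\rs{p_0} \iota^\circ_1 = 0 && p_0 \ov \iota^\circ_1 = [1_B, 1_B, \pi_0].
\end{align*}
Precomposing with $h$ turns these into $\rs{f} c = 0$ and $f \ov c = f \ov g$. So $c$ is disjoint from $f$, and $f \vee c = f \vee g = g$.
\end{proof}

\section{Classical Classification}\label{sec:classified}

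In this section we prove the two remaining implications, and with them the main theorem.

\begin{proposition}\label{prop:B} A classical distributive restriction category is classically classified.
\end{proposition}
\begin{proof} Restriction zeroes exist by Lemma \ref{lem:binary}. Given $f: A \to B$, let $e$ be a relative complement of $\overline{f} \leq 1_A$. Then $e$ is a restriction idempotent, $ef = 0$, and $\overline{f} \vee e = 1_A$. The maps $f \iota_0$ and $e t_A \iota_1$ have restrictions $\overline{f}$ and $e$, so they are disjoint, and we may define
\[ g := f \iota_0 \vee e t_A \iota_1 : A \to B \oplus \one. \]
This map is total, since $\overline{g}$ lies above both $\overline{f}$ and $e$. Moreover $\rs{f} g = f \iota_0$ and $eg = e t_A \iota_1$, so $u := g \varepsilon_B$ satisfies $\rs{f} u = f$ and $eu = 0$. Hence
\[ \overline{u} = \rs{u} (\overline{f} \vee e) = \overline{\rs{f} u} \vee \overline{eu} = \overline{f}, \]
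and therefore $u = \rs{f} u = f$.

For uniqueness, let $h$ be total with $h \varepsilon_B = f$. The restriction idempotents $\iota^\circ_0 \iota_0$ and $\iota^\circ_1 \iota_1$ on $B \oplus \one$ have join the identity, as one sees by precomposing with the injections. So $h = f \iota_0 \vee h \iota^\circ_1 \iota_1$. This gives $f \iota_0 \leq h$ and, as $ef = 0$, also $eh = y \iota_1$ with $y := e h \iota^\circ_1: A \to \one$. Now $\overline{y} = \overline{eh} = e$, so $y = e t_A$, and $e t_A \iota_1 = eh \leq h$. Thus $g \leq h$, and since $g$ is total, $g = h$.
\end{proof}

The last implication comes from the following observation of Cockett and Seely \cite[Prop 3.4]{CS}.

\begin{lemma}\label{lem:expand} In a distributive category, $(A \& B) \oplus \one = A \oplus B \oplus (A \times B) \oplus \one$ is a product of $A \oplus \one$ and $B \oplus \one$, with projections
\begin{align*}
q_0 := [\iota_0,\, t_B \iota_1,\, \pi_0 \iota_0,\, \iota_1] && q_1 := [t_A \iota_1,\, \iota_0,\, \pi_1 \iota_0,\, \iota_1].
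\end{align*}
\end{lemma}
\begin{proof} By distributivity in each variable, $(A \oplus \one) \times (B \oplus \one)$ is a coproduct of $A \times \one$, $\one \times B$, $A \times B$, and $\one \times \one$, with injections $\iota_0 \times \iota_1$, $\iota_1 \times \iota_0$, $\iota_0 \times \iota_0$, and $\iota_1 \times \iota_1$. After cancelling the factors $\one$, these are the four components of $\langle q_0, q_1 \rangle$. So $\langle q_0, q_1 \rangle$ is invertible.
\end{proof}

\begin{proposition}\label{prop:C} A classically classified distributive restriction category has classical products.
\end{proposition}
\begin{proof} Form $q_0$ and $q_1$ in $\Tot$. Then $q_0 \varepsilon_A = [1_A, 0, \pi_0, 0] = \varepsilon_{A \& B}\, p_0$, and likewise $q_1 \varepsilon_B = \varepsilon_{A \& B}\, p_1$. So for each $C$ the following square of postcomposition functions commutes:
\[ \xymatrixcolsep{4pc}\xymatrix{
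\Tot\big(C, (A \& B) \oplus \one\big) \ar[r]^-{(q_0,\, q_1)} \ar[d]_-{\varepsilon_{A \& B}} & \Tot(C, A \oplus \one) \times \Tot(C, B \oplus \one) \ar[d]^-{\varepsilon_A \times \varepsilon_B} \\
\X(C, A \& B) \ar[r]_-{(p_0,\, p_1)} & \X(C,A) \times \X(C,B) } \]
The vertical functions are bijections by hypothesis, and the top one is a bijection by Lemma \ref{lem:expand}. Hence so is the bottom one.
\end{proof}

Propositions \ref{prop:A}, \ref{prop:B}, and \ref{prop:C} together give the main theorem.

\begin{theorem}\label{thm:main} A distributive restriction category is classical if and only if it has classical products, if and only if it is classically classified.
\end{theorem}

\section{Kleisli Categories of Exception Monads}\label{sec:kleisli}

This final section adds the fourth condition of \cite[Thm 7.16]{CLe}. We first recall the categories it refers to.

\begin{example}\label{ex:kleisli} \normalfont \cite[Ex 5.4]{CL3} Let $\D$ be a distributive category. In the Kleisli category $\D_\exc$ of the exception monad, a map from $A$ to $B$ is a map $u: A \to B \oplus \one$ of $\D$. The identities are $\iota_0$, and $u$ followed by $v$ is $u[v, \iota_1]$. This is a distributive restriction category with restriction zeroes $t_A \iota_1$. Its restriction products and coproducts are the products and coproducts of $\D$, with projections $\pi_i \iota_0$, injections $\iota_j \iota_0$, and copairing as in $\D$. The restriction of $u$ is $\langle 1_A, u \rangle r$, where $r: A \times (B \oplus \one) \to A \oplus \one$ is determined by $(1_A \times \iota_0) r = \pi_0 \iota_0$ and $(1_A \times \iota_1) r = \pi_1 \iota_1$.
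\end{example}

A \textbf{restriction equivalence} is an equivalence of categories whose functors preserve restriction. The next result is an instance of \cite[Prop 3.10]{CL2}, but it is quick to check directly.

\begin{proposition}\label{prop:D} If a distributive restriction category $\X$ is classically classified, then there is a restriction preserving isomorphism $\Tot_\exc \cong \X$.
\end{proposition}
\begin{proof} Let $F$ be the identity on objects and send a total map $u: A \to B \oplus \one$ to $u \varepsilon_B$. It is bijective on homsets by hypothesis. It is a functor because $\iota_0 \varepsilon = 1$ and $[v, \iota_1] \varepsilon = [v \varepsilon, 0] = \varepsilon v \varepsilon$. By Lemma \ref{lem:test}, the maps $r \varepsilon_A$ and $\rs{\pi_1 \varepsilon_B} \pi_0$ are equal: both give $\pi_0$ when precomposed with $1_A \times \iota_0$, and $0$ when precomposed with $1_A \times \iota_1$. By the same lemma, $F$ therefore sends the restriction of $u$ to $\langle 1_A, u \rangle\, \rs{\pi_1 \varepsilon_B} \pi_0 = \overline{u \varepsilon_B} = \overline{F(u)}$.
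\end{proof}

\begin{proposition}\label{prop:E} If $\X$ is restriction equivalent to $\D_\exc$ for a distributive category $\D$, then $\X$ is classical.
\end{proposition}
\begin{proof} In $\D_\exc$, the maps $p_0$ and $p_1$ are $[\iota_0, t_B \iota_1, \pi_0 \iota_0]$ and $[t_A \iota_1, \iota_0, \pi_1 \iota_0]$. So postcomposing with $p_i$ in $\D_\exc$ is postcomposing with $q_i$ in $\D$. By Lemma \ref{lem:expand}, $\D_\exc$ has classical products, and by Prop.~\ref{prop:A} it is classical. The equivalence gives bijections of homsets that respect composition and restriction. These preserve and reflect order and compatibility, hence joins, zeroes, and relative complements. So $\X$ is classical too.
\end{proof}

\begin{observation} \normalfont We have avoided the identification $\mathcal{T}[\D_\exc] \cong \D$ stated in \cite[Prop 7.2.(ii)]{CLe}, since it can fail. If $\D$ is the two-element lattice, then every homset of $\D_\exc$ is a singleton, so there is a total map from $\one$ to $\mathsf{0}$, whereas $\D$ has no such map. The theorem below is not affected.
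\end{observation}

Combining Thm.~\ref{thm:main} with Propositions \ref{prop:D} and \ref{prop:E}, we recover Cockett and Lemay's characterization in full.

\begin{theorem}\label{thm:full} Let $\X$ be a distributive restriction category. Each of the following implies the other three:
\begin{enumerate}[{\em (i)}]
\item $\X$ is classical;
\item $\X$ has classical products;
\item $\X$ is classically classified;
\item $\X$ is restriction equivalent to $\D_\exc$ for some distributive category $\D$.
\end{enumerate}
\end{theorem}

\end{document}
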